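\documentclass{amsart}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}

\title[Coxeter polyhedra in dimensions 16 and 17]{Reflective lattices and
the number of hyperbolic Coxeter polyhedra in dimensions 16 and 17}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 11H56, 22E40}

\begin{document}

\begin{abstract}
Allcock proved that the number of Coxeter polyhedra in $\bH^n$ grows at
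least exponentially with the volume for $n\le19$, except possibly for
$n=16,17$. We prove exponential growth for $n=17$. For $n=16$ we list all
the noncompact arithmetic Coxeter polyhedra and find that their number
grows only linearly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The known Coxeter polyhedra of finite volume in hyperbolic spaces $\bH^n$
of large dimension come from two sources:

\smallskip
(1) Reflective lattices. If the group $W(L)$ generated by the reflections
of an integral lattice $L$ of signature $(n,1)$ has finite index in $O(L)$,
then its chamber is such a polyhedron. Lattices of this kind exist only for
$n\le19$ and $n=21$, by Esselmann \cite{Ess}.

(2) Gluing. Copies of one chamber may fit together into a larger Coxeter
polyhedron, which corresponds to a reflection subgroup of finite index.
Gluing unrelated pieces, Vinberg \cite{Vin15} obtained nonarithmetic
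examples for $n\le12$ and $n=14,18$.

\smallskip
Let $N_n(V)$ be the number of isometry classes of noncompact Coxeter
polyhedra in $\bH^n$ of volume at most $V$. Let $N_n^{\rm ar}(V)$ count
those whose reflection group is arithmetic. By repeated doubling, Allcock
\cite{All} proved that $N_n(V)$ is unbounded for $2\le n\le19$. He also
proved that it grows at least exponentially in this range, with the
possible exceptions of $n=16$ and $n=17$.

We study these two dimensions. The first result is that $17$ is not an
exception.

\begin{theorem}\label{thm:17}
There is a constant $c>0$ such that
$N_{17}(V)\ge N_{17}^{\rm ar}(V)\ge e^{cV}$ for all large~$V$.
\end{theorem}

Dimension $16$ behaves differently.

\begin{definition}\label{def:PQ}
Let $P\subset\bH^{16}$ be the chamber of $U\oplus E_8\oplus E_7$; it has
$19$ facets. Let $Q$ be the chamber of the odd unimodular lattice
$I_{16,1}$. Two of its $20$ facets correspond to roots of norm $1$, and
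they are parallel. Reflecting in them repeatedly produces an infinite row
of copies of $Q$. Denote by $Q_k$ the union of $k$ consecutive copies.
\end{definition}

\begin{theorem}\label{thm:16}
Up to isometry, the noncompact arithmetic Coxeter polyhedra of finite
volume in $\bH^{16}$ are precisely $P,Q_1,Q_2,Q_3,\dotsc$. Consequently,
\[
N_{16}^{\rm ar}(V)=1+\lfloor V/\vol Q\rfloor\quad\text{for } V\ge\vol P.
\]
\end{theorem}

The proof has two halves. We show that $P$ and $Q$ tile no Coxeter
polyhedra other than those listed, and that no further lattices need to be
considered:

\begin{theorem}\label{thm:lattices}
The isometry group of a reflective lattice of signature $(16,1)$ is
conjugate in $O(16,1)$ to a subgroup of $O(U\oplus E_8\oplus E_7)$ or of
$O(I_{16,1})$.
\end{theorem}

We stress that in dimension $16$ we answer the question for arithmetic
polyhedra only. To our knowledge no nonarithmetic Coxeter polyhedron of
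finite volume has been found in $\bH^{16}$, but we do not prove that there
are none.

\smallskip
Theorem~\ref{thm:17} uses the $2$-elementary lattice $(18,4,0)$. Its
chamber was found by Keum and Kond\=o \cite{KK}, and we need the
description of the Coxeter diagram given by Alexeev \cite{Ale}. The first
step of the construction, taking a chamber together with a set of its
neighbors, is borrowed from the theory of odd-angled Coxeter groups,
cf.\ Felikson, Fintzen and Tumarkin \cite{FFT}.

Kirschmer and Scharlau \cite{KS} have computed lists of reflective lattices
of signature $(n,1)$. For $n>5$ these are stated to be complete under the
assumption that no prime larger than $19$ divides the determinant. Our
proof of Theorem~\ref{thm:lattices} makes no such assumption and does not
use the lists. It follows the strategy of Scharlau--Walhorn \cite{SW} and
Esselmann \cite{Ess}, which is to test a lattice at its cusps.

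\smallskip
Section~\ref{sec:notation} collects the background. In
Section~\ref{sec:diagrams} we study the polyhedra tiled by three particular
chambers and prove Theorems~\ref{thm:17} and~\ref{thm:16}.
Section~\ref{sec:lattices} contains the proof of
Theorem~\ref{thm:lattices}, and Section~\ref{sec:applications} records a
consequence for gluing constructions.

\section{Definitions and notations}\label{sec:notation}

All lattices are integral. A hyperbolic lattice has signature $(n,1)$, the
lattices $A_n,D_n,E_n$ are positive definite, $U$ is the even unimodular
hyperbolic plane, and $L(k)$ is $L$ with the form multiplied by $k$. The
norm of a vector $x$ is $x^2$. A \emph{root} is a primitive vector $\alpha$
of positive norm with $2\alpha/\alpha^2\in L^*$. Its norm divides twice the
exponent of $L^*/L$. A hyperbolic lattice is \emph{reflective} if $W(L)$
has finite index in $O(L)$. A positive definite lattice is reflective if
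its roots span it over $\bQ$. As in \cite{Nik}, the triple $(r,a,\delta)$
denotes the even hyperbolic lattice of rank $r$ with
$L^*/L\simeq(\bZ/2)^a$, where $\delta=0$ iff all norms in $L^*$ are
integers.

\begin{lemma}\label{lem:cusp}
Let $L=X\oplus L'$ be a reflective hyperbolic lattice, where $X$ is
positive definite and $L'$ is isotropic. Then $X$ is reflective.
\end{lemma}
\begin{proof}
A primitive isotropic vector $v\in L'$ is an ideal vertex of a chamber.
Therefore $v^\perp/v=X\oplus X'$ is reflective \cite{Vin72}. Let
$\alpha=x+x'$ be one of its roots, with $x\ne0$. If $x'\ne0$ then the
integer $2x^2/\alpha^2$ equals $1$, and so $x\cdot X\subset x^2\bZ$. Thus
$x$ is a root of $X$ in every case.
\end{proof}

\begin{definition}
A hyperbolic lattice $L$ of rank $17$ is \emph{reduced} if it is even, if
$L\otimes\bZ_p=L_{p,0}\oplus L_{p,1}(p)$ with unimodular $L_{p,i}$ for all
primes $p$, and if the rank $a_p$ of $L_{p,1}$ is at most $8$ for odd $p$.
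We write $a=a_2$; this number is odd. For odd $p$ the \emph{symbol}
$p^{\pm a_p}$ records $a_p$ and the Legendre symbol of $\det L_{p,1}$. The
same notation is used for definite lattices.
\end{definition}

We need three standard facts, see \cite[Ch.~15]{CS} and \cite{Nik,SW}.

\smallskip
(L1) \emph{The isometry group of any hyperbolic lattice of rank $17$ is
contained in that of a reduced lattice.} Indeed, the operations
$L\mapsto L+(p^{-1}L\cap pL^*)$ make the exponent of $L^*/L$ squarefree.
The operation $L\mapsto(L^*\cap p^{-1}L)(p)$ exchanges $L_{p,0}$ and
$L_{p,1}$, so we can arrange that $a_p\le8$ for odd $p$ and that $a_2$ is
odd. If the result is an odd lattice, pass to its even sublattice. The
exponent stays squarefree because $L_{2,0}$ has even rank.

(L2) \emph{A reduced lattice is determined by $a$ and its symbols. If
$a=1$, then each of the signs is determined by the remaining data.} The
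$2$-part of the discriminant form is determined by its odd length $a$ and
its signature modulo~$8$, which is given by Milgram's formula. For $a=1$
this signature is $\pm1$, while changing one sign would alter it by $4$.
The genus has one class, since $L$ is indefinite and has a Jordan component
of rank at least $3$ at every prime.

(L3) \emph{Let $X$ be $U(N)$ or a positive definite lattice of rank at most
$15$. If $X$ is an orthogonal summand of a reduced lattice $L$ over every
$\bZ_p$, then it is one over $\bZ$.} This follows from the
Hasse--Minkowski theorem and the uniqueness of $L$ in its genus.

\smallskip
To apply (L3), recall that for odd $p$ a unimodular $\bZ_p$-lattice has
every unimodular lattice of smaller rank as a summand. Over $\bZ_2$ the
same holds among even unimodular lattices, and there are two of these in
each positive even rank. A unimodular $\bZ_2$-lattice of odd rank $r$ is
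the sum of a lattice of rank one and an even lattice, and every unimodular
lattice of rank at most $r-3$ is a summand of it. Finally, for a unit $u$,
\begin{equation}\label{eq:walk}
U\oplus\la2u\ra\simeq A_2\oplus\la10u\ra\quad\text{over }\bZ_2.
\end{equation}

\smallskip
Now let $C\subset\bH^n$ be a Coxeter polyhedron of finite volume, with
Coxeter system $(W,S)$. Let $W'\subset W$ be a reflection subgroup of
finite index and $\Pi$ a chamber of $W'$. Then $\Pi$ is the union of the
\emph{tiles} $wC$ for $w$ in a finite set $D\subset W$. We say that
$s\in S$ is \emph{open} at $w\in D$ if $ws\in D$, and \emph{closed}
otherwise. Thus $s$ is closed at $w$ iff $wsw^{-1}\in W'$. Suppose that $s$
is open at $w$. Then:

\smallskip
(R1) If $st$ has order $2$, then $t$ is open at $w$ iff it is open at $ws$.

(R2) If $st$ has order $3$, then $t$ is open at $w$ or at $ws$.

\smallskip\noindent
The first rule is clear. The second holds because $t$ and $sts$ generate a
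group containing~$s$.

For $J\subset S$, a \emph{$J$-residue} is a nonempty set of the form
$D\cap wW_J$. It is connected by galleries, since $\Pi$ is convex. We call
it \emph{trivial} if it has one element, that is, if all of $J$ is closed
on it. From (R2) we get:

\smallskip
(R3) If $J$ is connected by simple edges, then every element of $J$ is open
somewhere on each nontrivial $J$-residue.

\section{Coxeter diagrams and reflection subgroups}\label{sec:diagrams}

\begin{proof}[Proof of Thm.~\ref{thm:16}]
The reflection group of a noncompact arithmetic Coxeter polyhedron $\Pi$
has finite index in $O(L)$ for some hyperbolic lattice $L$ over $\bZ$
\cite{Vin67}. By Theorem~\ref{thm:lattices} we may take $L$ to be
$U\oplus E_8\oplus E_7=(17,1,1)$ or $I_{16,1}(2)=(17,17,1)$. So $\Pi$ is
tiled by $P$ or by $Q$, and Propositions~\ref{prop:P} and~\ref{prop:Q}
below give the list. Its members are pairwise nonisometric because $Q_k$
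has $k+19$ facets.
\end{proof}

\subsection*{\boldmath$(17,1,1)$\unboldmath}

The Coxeter diagram of $P$ is well known \cite{Kon}. It consists of a path
$s_0,s_1,\dotsc,s_{16}$ with simple edges, two vertices $t,t'$ joined by
simple edges to $s_3$ and $s_{13}$ respectively, and an edge labeled
$\infty$ between $s_0$ and $s_{16}$. Its maximal parabolic subdiagrams are
two copies of $\widetilde E_8\widetilde E_7$ and one
$\widetilde D_{14}\widetilde A_1$.

\begin{proposition}\label{prop:P}
The reflection group of $P$ has no proper reflection subgroup of finite
index.
\end{proposition}
\begin{proof}
Suppose that $|D|>1$, and put $J=S\setminus\{s_0,s_{16}\}$. By (R3) applied
to $S$, there are nontrivial $J$-residues. We have
\[
W=W_{J\cup\{s_0\}}*_{W_J}W_{J\cup\{s_{16}\}},
\]
and the cosets of $W_J$ are the edges of the Bass--Serre tree of this
amalgam. The nontrivial $J$-residues give a finite nonempty set of edges.
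So some vertex of the tree lies on exactly one of them, say $E$. By
symmetry we may assume that this vertex is a coset of $W_{J\cup\{s_0\}}$.

We claim that the following holds for $i=0,1,2$:
\begin{equation}\label{eq:claim}
\text{if $s_i$ is open at $w\in E$, then $t$ and $s_{i+2},\dotsc,s_5$ are
closed at $w$.}
\end{equation}
For $i=0$, the $J$-residue of $ws_0$ is trivial by the choice of $E$, and
(R1) gives the claim. For $i=1,2$, rule (R2) says that $s_{i-1}$ is open at
$w$ or at $ws_i$. By induction $t$ and $s_{i+2},\dotsc,s_5$ are closed
there. They commute with $s_i$, so they are closed at $w$.

Now suppose that $s_3$ is open at $w\in E$. By (R2) and \eqref{eq:claim},
the generators $t,s_4,s_5$ are all closed at one of $w$ and $ws_3$. By
(R2), $t$ and $s_4$ are then open at the other one. By (R1), $s_5$ is
closed at both. In particular,
\begin{equation}\label{eq:never}
\text{$s_3$ and $s_5$ are never open at the same element of $E$.}
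\end{equation}
By (R3), $s_3$ is open somewhere on $E$. Hence there is an element $w\in E$
at which $t$ and $s_4$ are open and $s_5$ is closed. At $x=ws_4$ the
generator $t$ is open by (R1), and $s_5$ is open by (R2). By (R1), $s_5$ is
also open at $xt$. But (R2) says that $s_3$ is open at $x$ or at $xt$. This
contradicts \eqref{eq:never}.
\end{proof}

\subsection*{\boldmath$(17,17,1)$\unboldmath}

We work in $I_{16,1}$, with the standard basis $e_0,\dotsc,e_{16}$,
$e_0^2=-1$. By Vinberg \cite{Vin72} the simple roots are
\begin{gather*}
\alpha_0=4e_0+2e_1+e_2+\dots+e_{15},\qquad
\alpha_i=e_{i+1}-e_i\quad(1\le i\le15),\\
\beta=e_0+e_1+e_2+e_3,\qquad \beta'=3e_0+e_1+\dots+e_{11},\\
\eta=-e_{16},\qquad \eta'=6e_0+2(e_1+\dots+e_7)+e_8+\dots+e_{16}.
\end{gather*}
The $\alpha_i$ form a cycle $J=\widetilde A_{15}$. The roots $\beta,\beta'$
are joined by simple edges to $\alpha_3,\alpha_{11}$ respectively. The
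roots $\eta,\eta'$ of norm $1$ are joined by edges labeled $4$ to
$\alpha_{15},\alpha_7$ respectively, and by an edge labeled $\infty$ to
each other. There are no other edges. We use the same letter for a simple
root and for its reflection.

\begin{proposition}\label{prop:Q}
Up to isometry, the chambers of the finite index reflection subgroups of
$W(I_{16,1})$ are exactly the polyhedra $Q_k$, $k\ge1$.
\end{proposition}
\begin{proof}
A row of $k$ tiles is convex. At its interior facets the angles $\pi/2$ and
$\pi/4$ are doubled, so $Q_k$ is a Coxeter polyhedron. It has $16$ facets
running along the whole row, $k+1$ facets of types $\alpha_7,\alpha_{15}$,
and two ends. A symmetry of the diagram exchanges $\eta$ and $\eta'$, so
$Q_k$ depends only on $k$.

Conversely, it is enough to prove that all $J$-residues of $D$ are trivial.
For then the $\alpha_i$ are closed everywhere, so are $\beta$ and $\beta'$
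by (R2), and $D$ is an interval in a coset of the infinite dihedral group
$\la\eta,\eta'\ra$.

The vector $\delta=\sum\alpha_i$ is isotropic and $\delta\cdot\beta=-1$.
The residue $D\cap wW_J$ consists of the tiles of $\Pi$ with the ideal
vertex $w\delta$. Call $w\delta$ \emph{active} if this residue is
nontrivial, and suppose that active vectors exist. Fix a timelike vector
$z$ such that $f(v)=-z\cdot v$ is positive on the closed forward light cone
minus the origin. Choose an active vector with the largest value of $f$.
After moving $\Pi$ and $z$ by an element of $W$, we may assume that it is
$\delta$.

The isotropic vectors $v$ with $v\cdot\delta=-1$ form a Euclidean space
with the metric $|v-v'|^2=-2v\cdot v'$. On it $W_J$ acts as the affine Weyl
group of $A_{15}$, in the normalization where roots have norm $2$. If
$|v-v'|^2\ge8$, then $v+v'-2\delta$ has nonpositive norm and has product
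$-2$ with $\delta$. So it lies in the closed forward cone, and
$f(v)+f(v')>2f(\delta)$. It therefore suffices to find two active points
with $|v-v'|^2\ge8$.

The reflection in $\beta$ sends $\delta$ to $\delta+\beta$. This is the
vertex of the fundamental alcove opposite to the wall $\alpha_3$. Call its
$W_J$-images \emph{marked}. They form a coset of the root lattice, and each
alcove has one marked vertex. The alcoves with a given marked vertex make
up its Voronoi cell.

The link of $\Pi$ at $\delta$ is a bounded Euclidean Coxeter polytope
$\Sigma$ made of more than one alcove. Since $A_{15}$ has no proper root
subsystem of full rank, $\Sigma$ is a simplex of type $\widetilde A_{15}$.
Place the origin at a vertex of $\Sigma$ and identify the space with
$\bR^{16}/\bR(1,\dotsc,1)$, with coordinate vectors $\varepsilon_i$, so that
\[
\Sigma=k\cdot\operatorname{conv}(\omega_0,\dotsc,\omega_{15}),\qquad
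\omega_i=\varepsilon_1+\dots+\varepsilon_i,\qquad k\ge2.
\]
Indices are read modulo $16$. The marked points are the integral vectors
whose coordinate sum is congruent to some fixed integer $m$ modulo $16$.
For $0<d<16$ with $d\equiv m\pmod2$ put
\[
\lambda_d=\omega_{(m-d)/2}+\omega_{(m+d)/2}.
\]
This point is marked. It is the midpoint of two distinct points of
$\Sigma$, so it lies in $\Sigma$ and is not a vertex of $\Sigma$. The
differences
$\lambda_{d+2}-\lambda_d=\varepsilon_{(m+d)/2+1}-\varepsilon_{(m-d)/2}$ are
mutually orthogonal roots. Hence $|\lambda_d-\lambda_{d'}|^2=|d-d'|$.

We claim that one of $\lambda_d,\lambda_{d+2}$ is active. Their Voronoi
cells share a facet, which contains their midpoint in its relative
interior. The hyperplane of this facet strictly separates two points of
$\Sigma$, so it meets the interior of $\Sigma$, and by convexity it does so
arbitrarily close to the midpoint. Thus there are two adjacent alcoves
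$x,x\alpha_3$ in $\Sigma$ whose marked vertices are
$\lambda_d,\lambda_{d+2}$. By (R2), $\beta$ is open at one of them, say at
$x$. The marked vertex $x(\delta+\beta)$ is not a vertex of $\Sigma$, so
some $\alpha_i$ with $i\ne3$ is open at $x$. By (R1) it is open at $x\beta$
as well. This means that $x(\delta+\beta)$ is active.

Apply the claim to the pairs of indices $(1,3)$ and $(13,15)$ if $m$ is
odd, and to $(2,4)$ and $(12,14)$ if $m$ is even. We get active points
$\lambda_d,\lambda_{d'}$ with $|d-d'|\ge8$, a contradiction.
\end{proof}

\subsection*{\boldmath$(18,4,0)$\unboldmath}

This lattice is reflective. By \cite[Sec.~3]{Ale}, its chamber
$C\subset\bH^{17}$ has $48$ facets. There are $24$ simple roots of norm
$2$, which span the lattice over $\bQ$, and $24$ simple roots $\beta_\sigma$
of norm $4$ indexed by $\sigma\in S_4$. The product of a simple root of
norm $2$ with one of norm $4$ is $0$ or $-2$, and
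\[
\beta_\sigma\cdot\beta_\tau=2\operatorname{fix}(\sigma^{-1}\tau)-4,
\]
where $\operatorname{fix}$ is the number of fixed points. Let $T\subset S$
be the set of $12$ generators corresponding to even permutations. We read
off the following.

\begin{enumerate}
\item Two facets in $T$ meet at the angle $\pi/3$ or are parallel. Each is
parallel to exactly three others.
\item If a facet in $T$ meets a facet not in $T$, then the angle is $\pi/2$
or $\pi/4$.
\end{enumerate}

\begin{proof}[Proof of Thm.~\ref{thm:17}]
The \emph{star} centered at $wC$ is the union of $wC$ and the twelve tiles
$wsC$, $s\in T$. No two distinct elements of $T$ commute, so the only
minimal gallery from $wsC$ to $wtC$ passes through $wC$. Hence a star is
convex. At a face of codimension $2$ shared by several of its tiles, the
total angle is $3\cdot\pi/3$, $2\cdot\pi/2$ or $2\cdot\pi/4$. So a star is
a Coxeter polyhedron.

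Call a tile of a tiled Coxeter polyhedron $\Pi$ a \emph{leaf} if exactly
one generator $s$ is open at it, and $s\in T$. Let $wC$ be a leaf. Choose
$s'\in T$ parallel to $s$, and let $\Pi'$ be the star centered at $ws'C$.
We claim that $\Pi\cup\Pi'$ is a Coxeter polyhedron.

Let $\Omega$ and $\Omega'$ be the open half-spaces which contain the
interior of $wC$ and are bounded by its walls of types $s$ and $s'$. These
walls are disjoint, so $\Omega\cup\Omega'=\bH^{17}$. A minimal gallery from
$wC$ to another tile of $\Pi$ starts by crossing the wall of type $s$.
Therefore $\Pi\cap\Omega\subset wC$. Likewise $\Pi'\cap\Omega'\subset wC$.
So the union $\Pi\cup\Pi'$ coincides with $\Pi'$ in $\Omega$ and with $\Pi$
in $\Omega'$. It is connected and locally a Coxeter polyhedron, which
proves the claim. It has $12$ new tiles, and $11$ of them are leaves.

Start with one star and set aside one of its leaves $C_0$. Apply the
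construction $n$ times, using first one of the other $11$ leaves and then
always one of the $11$ newest leaves. There are $11\cdot3$ choices at each
step. The adjacency graph of the tiles is a tree from which the choices can
be recovered. So we obtain $33^n$ distinct Coxeter polyhedra, each with
$12n+13$ tiles. They are noncompact and arithmetic.

It remains to count isometry classes. Choose $18$ linearly independent
simple roots of $C_0$ of norm $2$. They define facets of every polyhedron
in the family. An isometry from a member of the family onto a fixed member
$\Pi$ is determined by the images of these $18$ facets, and it determines
its source. Since $\Pi$ has at most $48(12n+13)$ facets,
\[
N_{17}^{\rm ar}\bigl((12n+13)\vol C\bigr)\ge
\frac{33^n}{\bigl(48(12n+13)\bigr)^{18}}.\qedhere
\]
\end{proof}

\section{Reflective lattices of rank 17}\label{sec:lattices}

We first count roots at a cusp, which leaves finitely many reduced
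lattices. We then exhibit a nonreflective summand in all but two of them.

\subsection*{The average number of roots}

Let $L$ be reduced and reflective. By (L3) we can write $L=U\oplus K$ if
$a\le9$, and $L=U(2)\oplus K$ if $a\ge11$. Here $K$ is even and positive
definite of rank $15$, with the same $a_p$ as $L$ for odd $p$. Put
$b=a_2(K)$, so that $b=a$ or $b=a-2$ respectively.

By (L2) and Lemma~\ref{lem:cusp}, every lattice in the genus of $K$ is
reflective, and so has at least $30$ roots. Averages and proportions over
the genus are taken with the weights $1/|O(K)|$. Let $\mu\ge30$ be the
average number of roots. For an odd prime $p$ dividing $\det K$ put
\[
\theta_p=p^{-a_p/2}\bigl(1+p^{-\lfloor(15-a_p)/2\rfloor}\bigr)
+2p^{(a_p-15)/2}<1.
\]

\begin{lemma}\label{lem:mean}
One has $\mu\le M(b)\prod_p\theta_p$, where
\[
\begin{array}{c|cccccccc}
b&1&3&5&7&9&11&13&15\\\hline
M(b)&375&192&103&65&58&79&138&265
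\end{array}
\]
The proportion of lattices in the genus that have a root of norm divisible
by a given odd prime $p$ is at most $M(b)\,p^{(a_p-15)/2}$.
\end{lemma}
\begin{proof}
A root is a vector of norm $2d$ in $K\cap dK^*$, or of norm $4d$ in
$K\cap2dK^*$, where $d$ is an odd squarefree divisor of $\det K$. These
sublattices are rescaled partial duals of $K$. By Siegel's formula
\cite{Sie}, the average number of such vectors of norm $\nu$ is
\[
\frac{\pi^{15/2}}{\Gamma(15/2)}\,\nu^{13/2}(\det K)^{-1/2}\prod_p\rho_p.
\]
Here $\rho_p$ is the density at $\nu$ of the image under $x\mapsto x^2$ of
the Haar probability measure of $K\otimes\bZ_p$, restricted to the
sublattice in question.

Let $p$ be odd. Counting solutions modulo $p$ gives
$\rho_p\le1+p^{-\lfloor(15-a_p)/2\rfloor}$ if $p\nmid d$, and
$\rho_p\le2p^{a_p-14}$ if $p\mid d$. Together with the powers of $p$ in
$\nu^{13/2}(\det K)^{-1/2}$, these are the two terms of $\theta_p$.

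Over $\bZ_2$ write $K=H\oplus\la2u\ra\oplus H'(2)$, where $H,H'$ are even
unimodular of ranks $2j=15-b$ and $2j'=b-1$. Half the norm of a vector
$(x,y,z)$ is $q(x)+uy^2+2q'(z)$, where $q,q'$ are the half-norms of
$H,H'$. Each parity of $q'(z)$ has probability at most $(1+2^{-j'})/2$. For
$\nu=2d$ we separate the cases $x\notin2H$; $x\in2H$, $z\notin2H'$; and
$x\in2H$, $z\in2H'$. Hensel's lemma gives
\[
\tfrac12\rho_2\le(1-4^{-j})+4^{-j}(1+2^{-j'})+4\cdot4^{-7}<1.01.
\]
For $\nu=4d$ we need $x\in2H$, $y$ even and $q'(z)$ odd, and we get
$\frac12\rho_2\le4^{-j}(1+2^{-j'})$.

Finally, $2^{13/2}\pi^{15/2}\Gamma(15/2)^{-1}\prod_{p>2}(1+p^{-7})<259.1$.
Summing over $d$, we obtain the stated bound with the coefficient
\[
259.1\,\bigl(1.01\cdot2^{1-b/2}+2^{(b-15)/2}+2^{-7}\bigr)\le M(b).
\]
For the last statement keep only the terms with $p\mid d$, and note that
roots come in pairs.
\end{proof}

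\begin{lemma}\label{lem:bounds}
Let $L$ be reduced and reflective.
\begin{enumerate}
\item The odd primes dividing $\det L$ are among $3,5,7$, and $a_p\le4$ for
each of them.
\item If $\det L$ has an odd prime factor, then $a\in\{1,3,5,15,17\}$.
\item If $5\mid\det L$ and $a\le5$, then $a+2a_3\le5$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a_3=1,2,3,4$ the number $\theta_3$ is less than $0.58$, $0.336$,
$0.196$, $0.117$ respectively. If $p=3$ and $a_p\ge5$, or if $p\ge5$ and
$a_p\ge4$, then $\theta_p<0.073$. This would give $\mu<30$, so these cases
do not occur.

Let $p\ge5$ divide $\det K$. Then $\theta_p<1.002\,p^{-1/2}$. The
proportion of lattices with a root of norm divisible by $p$ is at most
$375\cdot5^{-6}=0.024$. In any other lattice of the genus, $p$ still
divides the determinant of the sublattice spanned by the roots. So the root
system has a component of type $A_n$ with $p\mid n+1$. Hence $p\le13$, and
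there are at least $n(n+1)+2(15-n)\ge p^2-3p+32$ roots. Thus
\[
0.976\,(p^2-3p+32)\le\mu\le375\cdot1.002\,p^{-1/2}.
\]
This fails for $p=11,13$, which proves (1). For $p=5,7$ we get $\mu>40$,
while $\theta_p<0.449$. By Lemma~\ref{lem:mean} this excludes $b=7,9,11$
and gives (3).

It remains to exclude $b=7,9,11$ when $3$ is the only odd prime factor. If
$a_3\ge2$ then $\mu<79\cdot0.336<30$. So let $a_3=1$. Then $\mu<38$ for
$b=7,9$ and $\mu<46$ for $b=11$. A proportion of at least $0.96$ of the
genus has no root of norm divisible by $3$. We reach a contradiction by
showing that such a lattice $K$ has at least $44$ roots, and at least $50$
if $b=11$.

If there is a component of type $A_5,A_8,A_{11},A_{14}$ or $E_6$, then there
are at least $50$ roots. Otherwise the components with determinant
divisible by $3$ are copies of $A_2$ and $A_2(2)$, say $n\le7$ of them. Let
$R$ be the sublattice spanned by the roots. The $3$-part of $K/R$ is a code
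$\mathcal C\subset\bF_3^n$ of dimension $(n-1)/2$. A word supported on $i$
copies of $A_2$ and $j$ copies of $A_2(2)$ is represented by a vector of
$K$ of norm $(2i+4j)/3$. So a nonzero word of weight at most $3$ has
$(i,j)=(3,0)$, $(1,1)$ or $(0,3)$. It gives a vector of norm $2$, or a
vector of norm $4$ in $2K^*$. This is a root outside $R$, which is absurd.
Hence all nonzero words have weight at least $4$.

This rules out $n=3$. It also rules out $n=5$, where the average nonzero
weight is at most $15/4$. If $n=1$, then the component is an orthogonal
summand of $K$ at every prime, and so $K$ has roots of norm $6$ or $12$.
Thus $n=7$ and there are $44$ roots. If $b=11$, then at most two of the
seven components are unscaled, since $A_2$ is unimodular over $\bZ_2$. Some
nonzero word vanishes on two coordinates chosen to include these. It has
$i=0$ and $j\le5$, so $j=3$, which was excluded.
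\end{proof}

\subsection*{Nonreflective definite lattices}

We use two tests for a positive definite lattice $X$ of rank at most $15$.

\smallskip
(T1) \emph{A root of $X$ either lies in the rational span of the vectors of
norm $2$ or is orthogonal to all of them.} Indeed, an irreducible root
system is spanned by its roots of any one length. The classification of
root systems also shows that a component $A_n$, $n\ge4$, of the system of
norm $2$ vectors is a component of the full root system.

(T2) \emph{Suppose that a prime $\ell\ge5$ does not divide $\det X$, and
that exactly one component of the root system has type $A_n$ with
$\ell\mid n+1$. Then $X$ is not reflective.} Otherwise the roots would span
a sublattice of finite index whose determinant has $\ell$-adic valuation
one.

\smallskip
Each row of Table~\ref{tab:X} defines a lattice $X_i=R+\bZ g$ with
$g=\gamma+h$. Here $\gamma\in R^*$ has the indicated norm and is a shortest
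vector in its class modulo $R$, and $h\perp R$. The determinant is
$h^2\det R$. At a prime not dividing the order of $\gamma$ modulo $R$, the
lattice is $R\oplus\la h^2\ra$. This gives all the signs except the one for
$X_3$, whose discriminant group is generated by a vector
$(\omega,-\omega)$ of norm $8/3$. The $2$-part of the discriminant group of
$X_7$ is not cyclic because the rank is even.

\begin{table}[htbp]
\centering
\begin{tabular}{lllllll}
&$R$&$\gamma^2$&$h^2$&rank&parity&discriminant\\
\toprule
$X_1$&$D_9$&$9/4$&$3/4$&10&odd&$3^{+1}$\\
$X_2$&$D_{13}$&$13/4$&$3/4$&14&even&$3^{+1}$\\
$X_3$&$E_6\oplus E_6$&$4/3+4/3$&$1/3$&13&odd&$3^{-1}$\\
$X_4$&$D_{11}$&$11/4$&$5/4$&12&even&$5^{+1}$\\
$X_5$&$E_6$&$4/3$&$5/3$&7&odd&$5^{-1}$\\
$X_6$&$A_{14}$&$10/3$&$2/3$&15&even&$2^1\,5^{-1}$\\
$X_7$&$E_6\oplus D_5$&$4/3+1$&$5/3$&12&even&$2^2\,5^{-1}$\\
$X_8$&$D_9$&$9/4$&$7/4$&10&even&$7^{+1}$\\
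$X_9$&$A_2$&$2/3$&$7/3$&3&odd&$7^{-1}$\\
$X_{10}$&$A_4$&$6/5$&$14/5$&5&even&$2^1\,7^{-1}$\\
$X_{11}$&$E_6$&$4/3$&$14/3$&7&even&$2^1\,7^{-1}$\\
\end{tabular}
\smallskip
\caption{Lattices whose roots have corank one}\label{tab:X}
\end{table}

All vectors outside $R$ have norm greater than $2$. Indeed, $g^2>2$, and
$4h^2>2$ except for $X_3$, where the vectors in $2g+R$ have norm at least
$4$ and $9h^2=3$. By (T1), a root outside $R\otimes\bQ$ would be
proportional to $h$. The reflection in $h$ sends $g$ to $2\gamma-g$, and
$2\gamma\notin R$. So \emph{none of the $X_i$ is reflective}.

\smallskip
Next take the Niemeier lattice with root system $A_{11}D_7E_6$
\cite[Ch.~16]{CS}. Choose one simple root in $A_{11}$ and subdiagrams of
$D_7$ and $E_6$ as in Table~\ref{tab:Y}; for $Y_2$ use the two short ends
of $D_7$. The chosen roots span a primitive sublattice, because the glue
group injects into $A_{11}^*/A_{11}$. Let $Y_i$ be its orthogonal
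complement. It has rank $15$ and the opposite discriminant form. The
vectors of norm $2$ have corank at most $3$ in it, which by (T1) leaves no
room for a rescaled $A_4$. By (T2) with $\ell=5$, \emph{none of
$Y_1,\dotsc,Y_5$ is reflective}.

\begin{table}[htbp]
\centering
\begin{tabular}{lllll}
&in $D_7$&in $E_6$&vectors of norm $2$&discriminant\\
\toprule
$Y_1$&$D_6$&$A_2$&$A_9A_2^2$&$2^3\,3^{+1}$\\
$Y_2$&$A_1^2$&$E_6$&$A_9D_5$&$2^3\,3^{-1}$\\
$Y_3$&$A_2A_1$&$A_5$&$A_9A_1^4$&$2^3\,3^{-2}$\\
$Y_4$&$D_4$&$A_2^2$&$A_9A_3A_2$&$2^3\,3^{+2}$\\
$Y_5$&$D_4$&$D_4$&$A_9A_3$&$2^5$\\
\end{tabular}
\smallskip
\caption{Complements in the Niemeier lattice $A_{11}D_7E_6$}\label{tab:Y}
\end{table}

We need three more nonreflective even $2$-elementary lattices of rank $15$.

\smallskip
$Y_6$, of determinant $2^3$, is the complement of $A_1^2E_7$ in the
Niemeier lattice $A_{17}E_7$. Its vectors of norm $2$ form $A_{13}$, so
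(T2) applies with $\ell=7$. The same obstruction is used in \cite{Ale} for
the lattice $(17,5,1)$.

$Y_7$, of determinant $2^9$, is $A_6\oplus A_8(2)+\bZ g$ with
$g=\gamma_1+\gamma_2+h$. Here $\gamma_1$ is the first fundamental weight of
$A_6$, $\gamma_2$ is the second fundamental weight of $A_8$, and $h$ is
orthogonal to both summands, with $h^2=2/63$. Thus
$g^2=\frac67+\frac{28}9+\frac2{63}=4$, and over $\bZ_2$ the lattice is
$A_6\oplus A_8(2)\oplus\la126\ra$. Let $v$ be a vector of norm $2$ not
orthogonal to $A_6$. Its $A_8$-component vanishes, since
$\frac67+\frac{16}9>2$. So the coefficient of $g$ in $v$ is divisible by
$9$, and it is zero because $81h^2>2$. Hence $A_6$ is a component of the
root system. Another component contains $A_8(2)$, and (T2) applies with
$\ell=7$.

$Y_8$, of determinant $2^{13}$, is $X^*(2)$ for the following lattice $X$.
In the unimodular lattice $A_{15}^+\subset\bR^{16}$, take the vectors
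having even product with $y=(1,1,-1,-1,0,\dotsc,0)$. All norms in
$X^*=A_{15}^++\bZ y/2$ are integers and $2X^*\subset X$, so $Y_8$ is even
and $2$-elementary. The vectors of norm $2$ in $X$ form $A_3A_{11}$. The
line orthogonal to them is spanned by a vector of norm $48$, so all its
lattice vectors have norm divisible by $3$. They are not roots, since
$\det X=4$. By (T1), $X$ is not reflective, and $O(Y_8)=O(X)$.

\subsection*{The remaining cases}

\begin{proof}[Proof of Thm.~\ref{thm:lattices}]
By (L1) it suffices to consider a reduced reflective lattice $L$. By
Lemma~\ref{lem:cusp}, a nonreflective definite lattice cannot be a summand
of $L$ with isotropic complement. By Meyer's theorem the complement is
automatically isotropic if the summand has rank at most $12$.

For summands of rank at most $12$ we use (L3). There is no obstruction in
$L_{p,0}$ for odd $p$, because its rank is at least $13$ by
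Lemma~\ref{lem:bounds}. A lattice with symbol $p^{\pm1}$ fits into
$L_{p,1}$ if $L$ has the same symbol or if $a_p\ge2$. At the prime $2$, let
$X$ be unimodular of rank at most $12$. If $a\ge15$, then $X(2)$ is a
summand. If $a\le5$ and $X$ is even, then $X$ is a summand, by
\eqref{eq:walk}. In the other cases we write $L$ down explicitly and use
(L2).

\smallskip
\emph{The prime $7$.} Suppose that $7\mid\det L$. By
Lemma~\ref{lem:bounds}, $a\ge15$ or $a\le5$. In the first case $X_8(2)$ or
$X_9(2)$ is a summand. In the second case $X_8$ is a summand unless $L$ has
the symbol $7^{-1}$. Over $\bZ_2$, the lattices $X_{10}$ and $X_{11}$ are
sums of an even unimodular lattice and $\la2u\ra$, with $u\equiv3$ and
$u\equiv1\pmod4$ respectively. So for the symbol $7^{-1}$ one of them is a
summand, by \eqref{eq:walk}. Hence $7\nmid\det L$.

\smallskip
\emph{The prime $5$.} Suppose that $5\mid\det L$. If $a\ge15$, then
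$X_4(2)$ or $X_5(2)$ is a summand. If $a\le5$, then $X_4$ is a summand
unless the symbol is $5^{-1}$. For that symbol, Lemma~\ref{lem:bounds}(3)
and (L2) leave seven lattices:
\begin{gather*}
U(N)\oplus X_6\quad(N=1,2,3),\qquad
U(N)\oplus X_2\oplus\la10\ra\quad(N=1,2),\\
U\oplus X_7\oplus A_2\oplus A_1,\qquad U\oplus X_7\oplus A_1^3.
\end{gather*}
None is reflective. Hence $5\nmid\det L$.

\smallskip
\emph{The prime $3$.} Suppose that $1\le a_3\le4$. If $a=1$, then $L$ is
$U(N)\oplus X_2\oplus\la2k\ra$ with $N,k\in\{1,3\}$. If $a=3$ or $5$, then
$L$ is $U(N)\oplus Y_i$ with $N\mid6$ and $i\le4$. If $a\ge15$, then
$X_1(2)$ is a summand unless the symbol is $3^{+1}$, and in that case $L$
is $U(N)\oplus X_3(2)\oplus A_1^2$ with $N=1$ or $2$. Hence
$3\nmid\det L$.

\smallskip
\emph{The prime $2$.} We are left with the $2$-elementary lattices
$(17,a,1)$. For $3\le a\le15$ they are of the form $U(N)\oplus Y_i$ with
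$N\in\{1,2\}$ and $5\le i\le8$. So $a=1$ or $a=17$, and $L$ is
$U\oplus E_8\oplus E_7$ or $I_{16,1}(2)$.
\end{proof}

\section{Applications to gluing constructions}\label{sec:applications}

The usual way to produce a nonarithmetic Coxeter polyhedron is to glue two
incommensurable arithmetic ones along a common facet that is orthogonal to
all its neighbors, cf.\ \cite{Vin15}. In dimension $16$ this is impossible,
for two separate reasons.

\begin{corollary}\label{cor:gluing}
The reflection groups of all noncompact arithmetic Coxeter polyhedra in
$\bH^{16}$ are commensurable up to conjugacy. None of these polyhedra has a
facet orthogonal to all the facets that it meets.
\end{corollary}
\begin{proof}
Both $U\oplus E_8\oplus E_7\simeq E_8^2\oplus\la-2\ra$ and $I_{16,1}(2)$
are isometric over $\bQ$ to $\la1\ra^{16}\oplus\la-2\ra$. Every facet of
$P$ meets another one at the angle $\pi/3$. The same is true of every facet
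of $Q_k$ except for the two ends, and each end meets another facet at the
angle $\pi/4$.
\end{proof}

\begin{remark}
Kolpakov \cite{Kol} has recently shown that compact arithmetic Coxeter
polyhedra have dimension at most $15$. With his result, the word
``noncompact'' can be removed from Theorem~\ref{thm:16} and
Corollary~\ref{cor:gluing}.
\end{remark}

\end{document}
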